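\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\id}{\operatorname{id}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title[Symmetric spaces and the cube]{Projection constants and distances to the cube\\ of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that the absolute projection constant of a real or complex $n$-dimensional space $X$ with a $1$-symmetric basis determines its Banach--Mazur distance to the cube up to a numerical factor:
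\[
 \lambda(X)\le d(X,\ell_\infty^n)\le C\lambda(X).
\]
For symmetric spaces this replaces the quadratic estimate of Lindenstrauss and Pe\l czy\'nski (1968) by a linear one, which is known to fail for general spaces. It yields a formula for the distance from any symmetric space to the cube. In particular, for the Lorentz spaces,
\[
 d(\ell_{2,s}^n,\ell_\infty^n)\asymp\sqrt{\frac{n}{1+(2/s-1)\log(e+\log n)}}
\]
uniformly in $n\ge1$ and $1\le s\le2$.
\end{abstract}
\maketitle

\section{Introduction}
For an $n$-dimensional Banach space $X$ over $\K\in\{\R,\mathbb C\}$, the absolute projection constant $\lambda(X)$ is the least $\lambda$ such that every Banach space containing $X$ admits a projection onto $X$ of norm at most $\lambda$. The Banach--Mazur distance from $X$ to the cube is
\[
 d(X,\ell_\infty^n)=\inf\big\{\norm U\norm{U^{-1}}:\ U\colon\ell_\infty^n\to X\text{ an isomorphism}\big\}.
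\]
The Hahn--Banach theorem gives
\begin{equation}\label{eq:trivial}
 \lambda(X)\le d(X,\ell_\infty^n).
\end{equation}
The projection constant is the value of a convex problem, and for spaces with many isometries it can be found by averaging. The distance asks for a single invertible matrix, and averaging does not provide one.

The question whether $d(X,\ell_\infty^n)$ is bounded by a function of $\lambda(X)$ is known as the finite-dimensional $P_\lambda$ problem; see \cite[Problem~23]{LS} and \cite{DL}. Zippin \cite{Z} obtained such a bound for $\lambda(X)$ close to $1$. A linear bound is impossible, since $\lambda(X)\le\sqrt n$ always holds and Szarek \cite{Sz} found spaces with $d(X,\ell_\infty^n)\ge c\sqrt n\log n$. For spaces with a $1$-unconditional basis, Lindenstrauss and Pe\l czy\'nski \cite{LP} proved in 1968 that
\begin{equation}\label{eq:LP}
 d(X,\ell_\infty^n)\le C\lambda(X)^2;
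\end{equation}
see also Sch\"utt \cite{S}.

We call $X=(\K^n,\norm\cdot)$ \emph{symmetric} if $\norm x$ depends only on the non-increasing rearrangement $x^*$ of $(|x_i|)_{i=1}^n$. The notation $A\lesssim B$ means $A\le CB$ with a numerical constant $C$, and $A\asymp B$ means that $A\lesssim B\lesssim A$. For symmetric spaces one has, besides \eqref{eq:LP}, the bound $d(X,\ell_\infty^n)\lesssim\sqrt n$, a case of a theorem of Tomczak-Jaegermann \cite{TJ83}. For $X=\ell_p^n$ the two sides of \eqref{eq:trivial} have the same order, and the identity or a Walsh matrix is an almost optimal isomorphism \cite{GKM,TJ}.

The Lorentz spaces $\ell_{2,s}^n$, with norm $(\sum_i i^{s/2-1}(x_i^*)^s)^{1/s}$, behave differently. Kwapie\'n and Sch\"utt \cite{KS} found that $\lambda(\ell_{2,1}^n)$ has order $\sqrt{n/\log\log n}$. Answering a question in \cite{DGMMM}, N\'u\~nez-Alarc\'on, Pellegrino and Serrano-Rodr\'iguez \cite[Theorem~2]{NPS} recently proved that
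\begin{equation}\label{eq:NPS}
 \lambda(\ell_{2,s}^n)\asymp\sqrt{\frac{n}{1+(2/s-1)\log(e+\log n)}}\qquad(1\le s\le2).
\end{equation}
The gain over $\sqrt n$ comes from vectors spread over many dyadic scales. The classical isomorphisms miss it: if $U$ is block diagonal with normalized Hadamard blocks of any one order, then $\norm{U\colon\ell_\infty^n\to\ell_{2,s}^n}\ge\sqrt n$ and $\norm{U^{-1}}\ge1/2$.

Our main result is that \eqref{eq:trivial} can nevertheless be reversed for every symmetric space.

\begin{theorem}\label{thm:main}
There is a numerical constant $C$ such that, for every $n$ and every real or complex $n$-dimensional symmetric space $X$,
\[
 \lambda(X)\le d(X,\ell_\infty^n)\le C\lambda(X).
\]
\end{theorem}

By duality, $d(X,\ell_1^n)\asymp\lambda(X^*)$. By \eqref{eq:NPS},
\[
 d(\ell_{2,s}^n,\ell_\infty^n)\asymp\sqrt{\frac{n}{1+(2/s-1)\log(e+\log n)}}\qquad(n\ge1,\ 1\le s\le2).
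\]
More generally, the method of Kwapie\'n and Sch\"utt for projection constants now computes distances. For $x,z\in\K^n$, let $w_1\ge\dots\ge w_{n^2}$ be the numbers $|x_iz_j|$ in non-increasing order, and put
\[
 \Phi(x,z)=\sum_{p\le n}w_p+\sqrt n\Big(\sum_{p>n}w_p^2\Big)^{1/2}.
\]

\begin{corollary}\label{cor:formula}
For every $n$-dimensional symmetric space $X$,
\[
 d(X,\ell_\infty^n)\asymp\sup_\eta\inf_{\norm x=1}\int\Phi(x,z)\,d\eta(z),
\]
where $\eta$ runs over the probability measures on the dual unit ball $B_{X^*}$.
\end{corollary}

Theorem~\ref{thm:main} is the case $X=Y$ of a statement about two norms. It determines how well a parallelepiped can be placed between two symmetric convex bodies of this kind. Here $\pi_1$ denotes the absolutely $1$-summing norm.

\begin{theorem}\label{thm:two}
Let $X$ and $Y$ be symmetric spaces on $\K^n$. Then
\[
 \frac n{\pi_1(\id\colon Y\to X)}\le\inf_{U\in GL_n(\K)}\norm{U\colon\ell_\infty^n\to Y}\norm{U^{-1}\colon X\to\ell_\infty^n}\lesssim\frac n{\pi_1(\id\colon Y\to X)}.
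\]
\end{theorem}

The constants are not optimized. Whether \eqref{eq:LP} can be made linear for all $1$-unconditional spaces is not decided here.

We build the isomorphism from its singular value decomposition. One orthonormal system consists of Walsh wavelet packets \cite{CW}, which give each vector of the new basis a prescribed weight at every scale. Mixing vectors of different kinds by an orthogonal matrix is an idea familiar from Olevski\u\i\ and from Ovsepian and Pe\l czy\'nski \cite{OP}. The other system is random and is chosen one vector at a time, from small supports to large ones, inside the orthogonal complement of the previous vectors. This handles a fixed proportion of the dimension and leaves a subspace whose orthogonal projection has a smaller diagonal. The decay of the diagonal makes the costs of the successive steps summable, so that the whole space can be exhausted.

\section{Preliminaries}
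Duals are taken with respect to $\ip xz=\sum_ix_iz_i$. The norm $\pi_1(\id\colon Y\to X)$ is the least $\pi$ for which
\begin{equation}\label{eq:pi}
 \sum_j\norm{x_j}_X\le\pi\sup_{z\in B_{Y^*}}\sum_j|\ip{x_j}z|
\end{equation}
holds for all finite families $(x_j)$. For symmetric $X$ one has the identity of Garling and Gordon \cite{GG} (see also \cite[Lemma~3]{NPS})
\begin{equation}\label{eq:GG}
 \lambda(X)\pi_1(\id_X)=n.
\end{equation}

Fix $n\ge2$ and the integer $L$ with $2^{L-1}<n\le2^L$. For $0\le k\le L$, let $\cP_k$ be the partition of $\{1,\dots,n\}$ into the \emph{blocks}
\[
 \{j\in\N:(p-1)n2^{k-L}<j\le pn2^{k-L}\}\qquad(1\le p\le2^{L-k}).
\]
Each $B\in\cP_k$ satisfies $|B|\le2^k$ and $\big||B|-n2^{k-L}\big|\le1$. If $k\ge1$, it is the union of two blocks of $\cP_{k-1}$. We write $z_B=z\mathbf 1_B$ and, when $2^k\le n$, $\chi_k=2^{-k/2}\mathbf 1_{\{1,\dots,2^k\}}$.

For a finite real array $w$ and for $z\in\R^n$, put
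\[
 \norm w_\Sigma=\inf_{w=u+v}\big(\norm u_1+\sqrt n\norm v_2\big),\qquad
 \norm z_{(k)}=\inf_{z=u+v}\big(2^{k/2}\norm u_1+\sqrt n\norm v_2\big).
\]
A \emph{profile} is a nonnegative sequence $a=(a_k)_{0\le k\le L}$ with $a_k=0$ when $2^k>n$. Let $\hat a$ be the sequence that lists $2^k$ copies of $2^{-k/2}a_k$ for each $k$, and define
\[
 K(a,z)=\norm{\hat a\otimes z}_\Sigma.
\]
This is monotone in $a$, and for $a\ne0$ it is a symmetric norm in $z$.

\begin{lemma}\label{lem:K}
The following estimates hold.
\begin{enumerate}
\item[(a)] The moduli of any $n$ or fewer entries of $w$ have sum at most $\norm w_\Sigma$. If $\tau>0$ and $n\tau\ge\norm w_\Sigma$, then $\sum_p\min(|w_p|,w_p^2/\tau)\le4\norm w_\Sigma$.
\item[(b)] $(\sum_{p\ge k}a_p^2)^{1/2}\norm z_{(k)}\le K(a,z)\le\sum_pa_p\norm z_{(p)}$.
\item[(c)] If $k\le l$ and $z'$ is obtained from $z$ by deleting $\lfloor n2^{-l-1}\rfloor$ coordinates of largest modulus, then $\sqrt n\norm{z'}_2\le2^{(l-k+1)/2}\norm z_{(k)}$.
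\item[(d)] $2^{k/2}\sum_{B\in\cP_k}\norm{z_B}_2\le\sqrt2\norm z_{(k)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take an optimal decomposition $w=u+v$. The first claim is Cauchy--Schwarz. For the second, use $\min(|w_p|,w_p^2/\tau)\le2|u_p|+4v_p^2/\tau$ and $\norm v_2\le\sqrt n\,\tau$.

(b) Let $x$ be the part of $\hat a$ coming from $p\ge k$, so that $\norm x_\infty\le2^{-k/2}\norm x_2$. If $x\ne0$ and $x\otimes z=u+v$, pair the first index with $x/\norm x_2$. This gives $\norm x_2z=u'+v'$ with $\norm{u'}_1\le2^{-k/2}\norm u_1$ and $\norm{v'}_2\le\norm v_2$, which proves the lower bound. The upper bound is the triangle inequality.

(c) Let $z=u+v$ and $m=\lfloor n2^{-l-1}\rfloor$. Deleting the $m$ largest coordinates of $u$ leaves Euclidean norm at most $\norm u_1/\sqrt{m+1}$. Hence $\norm{z'}_2\le\norm v_2+\norm u_1/\sqrt{m+1}$.

(d) Use $\sum_B\norm{u_B}_2\le\norm u_1$ and $\sum_B\norm{v_B}_2\le2^{(L-k)/2}\norm v_2$.
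\end{proof}

\section{Averages over permutations}
Let $G$ be the group of signed coordinate permutations. By \cite[Theorem~1.2]{KS} (see also \cite{LPP}), the mean of $(\sum_i|x_iz_{\sigma(i)}|^2)^{1/2}$ over all permutations $\sigma$ is comparable to $\Phi(x,z)/n$. Khintchine's inequality then gives, for $x,z\in\K^n$,
\begin{equation}\label{eq:KS}
 \frac n{|G|}\sum_{\gamma\in G}|\ip{\gamma x}z|\asymp\Phi(x,z)\ge\norm{x^*\otimes z^*}_\Sigma.
\end{equation}
From now on $X$ is a fixed symmetric space, and $\norm\cdot_*$ is the norm of $X^*$.

\begin{lemma}\label{lem:profile}
For every $x=x^*\in X$ there are profiles $a,b$ such that
\[
 \Big\|\sum_kb_k\chi_k\Big\|_*\le1,\qquad\sum_ka_kb_k\ge\frac{\norm x}6,\qquad K(a,z)\le\sqrt2\norm{x\otimes z}_\Sigma\quad(z\in\R^n).
\]
\end{lemma}
\begin{proof}
Choose $y=y^*$ with $\norm y_*=1$ and $\ip xy=\norm x$. Divide the integers $p\ge0$ with $2^p\le n$ and $y_{2^p}>0$ into classes according to the value of $\lfloor\log_2y_{2^p}\rfloor$. If $k$ is the largest member of a class, let $I_k$ be the union of the sets $[2^p,2^{p+1})\cap\{1,\dots,n\}$ over that class, and put
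\[
 a_k=2^{-k/2}\sum_{j\in I_k}x_j,\qquad b_k=\tfrac13\,2^{k/2}y_{2^k}.
\]
For the other $k$ put $a_k=b_k=0$.

The selected numbers $y_{2^k}$ with $2^k\ge j$ are at most $y_j$ and lie in distinct dyadic ranges. Their sum is thus at most $3y_j$, so $\sum_kb_k\chi_k\le y$. The sets $I_k$ cover the support of $y$, and $y_j\le2y_{2^k}$ on $I_k$. This gives the second inequality. Finally, $|I_k|\le2^{k+1}$, so the linear map $x\mapsto\hat a$ has norm at most $1$ on $\ell_1$ and at most $\sqrt2$ on $\ell_2$.
\end{proof}

Let $(\Omega,\mu)$ be a finite probability space, and let $a(\omega),b(\omega)$ be profiles satisfying
\begin{equation}\label{eq:data}
 \Big\|\sum_kb_k(\omega)\chi_k\Big\|_*\le1\quad(\omega\in\Omega),\qquad\int\sum_ka_kb_k\,d\mu=1.
\end{equation}
Put $N(z)=\int K(a,z)\,d\mu$. For a subspace $F\subset\R^n$, let $D(F)$ be the infimum of the numbers $D$ for which $F$ has two bases $(t_i)$ and $(s_i)$ with
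\[
 \ip{t_i}{s_j}=\delta_{ij},\qquad\norm{s_i}_*\le1,\qquad\sum_i|\ip{t_i}z|\le DN(z)\quad(z\in\R^n).
\]
If $F_1$ and $F_2$ are orthogonal, then $D(F_1\oplus F_2)\le D(F_1)+D(F_2)$.

\begin{proposition}\label{prop:basis}
Under \eqref{eq:data}, $D(\R^n)\lesssim1$.
\end{proposition}

The proof occupies Sections~\ref{sec:aux}--\ref{sec:end}. We first deduce the results of the introduction, for which the case $n=1$ is trivial.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:two}]
Write $\pi=\pi_1(\id\colon Y\to X)$. If $U$ has columns $t_i$ and $U^{-1}$ has rows $s_i$, then
\[
 \norm{U\colon\ell_\infty^n\to Y}=\sup_{z\in B_{Y^*}}\sum_i|\ip{t_i}z|,\qquad\norm{U^{-1}\colon X\to\ell_\infty^n}=\max_i\norm{s_i}_*.
\]
Since $n=\sum_i\ip{t_i}{s_i}\le\max_i\norm{s_i}_*\sum_i\norm{t_i}_X$, the lower bound in Theorem~\ref{thm:two} follows from \eqref{eq:pi}.

For the upper bound choose a finite family $(x_\omega)_{\omega\in\Omega}$ such that, with $\mu$ uniform,
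\[
 \int\norm{x_\omega}_Xd\mu=1,\qquad\int|\ip{x_\omega}z|\,d\mu\le\frac2\pi\norm z_{Y^*}\quad(z\in\K^n).
\]
Apply Lemma~\ref{lem:profile} to each $x_\omega^*$, and multiply the profiles $a(\omega)$ by a common factor, at most $6$, to obtain \eqref{eq:data}. Averaging the last inequality over the orbit of $z$ and using \eqref{eq:KS}, we get $N(z)\lesssim(n/\pi)\norm z_{Y^*}$ for real $z$. The bases given by Proposition~\ref{prop:basis} define the required $U$. In the complex case, treat the real and imaginary parts of $z$ separately. Theorem~\ref{thm:main} follows by \eqref{eq:trivial} and \eqref{eq:GG}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:formula}]
By Pietsch's domination theorem, $1/\pi_1(\id_X)$ is the supremum over $\eta$ of $\inf_{\norm x=1}\int|\ip xz|\,d\eta(z)$. Averaging $\eta$ over $G$ does not decrease this infimum and does not change $\int\Phi(x,z)\,d\eta(z)$. For invariant $\eta$, apply \eqref{eq:KS}, and conclude by \eqref{eq:GG} and Theorem~\ref{thm:main}.
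\end{proof}

\section{Three auxiliary constructions}\label{sec:aux}
For a subspace $E\subset\R^n$ with orthogonal projection $P$, put $\delta(E)=\max_jP_{jj}$. Bounded subgaussian vectors in large subspaces occur in discrepancy theory \cite{LM}. We also need a lower bound for the variance of each coordinate. We obtain it from the Cram\'er--Rao inequality; for another use of Fisher information in discrepancy, see \cite{SV}.

\begin{lemma}\label{lem:sample}
Let $E\subset\R^n$ have dimension $d$ and orthogonal projection $P$. Suppose that $\delta(E)\le\delta\le1$ and $d\sqrt\delta\ge2^{13}$. There is a random unit vector $\phi\in E$ such that
\begin{enumerate}
\item[(a)] $\norm\phi_\infty\le8\delta^{1/4}d^{-1/2}$;
\item[(b)] $\E\exp(d\ip\phi z^2/16)\le2$ whenever $\norm z_2\le1$;
\item[(c)] $\E\phi(j)^2\ge\delta/(16d)$ whenever $P_{jj}\ge\delta/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
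Put $\eta=4\delta^{1/4}$. Let $\psi(t)=-3\log(1-t^4/\eta^4)$ for $|t|<\eta$, and $\psi=+\infty$ elsewhere. Let $\xi\in E$ have density proportional to $e^{-V}$, where
\[
 V(x)=\tfrac12\norm x_2^2+\sum_j\psi(x_j).
\]
The Hessian of $V$ dominates the identity. The Brascamp--Lieb inequality \cite{BL} therefore gives $\operatorname{Var}f(\xi)\le\E\norm{\nabla f(\xi)}_2^2$, and the same holds for every exponential tilt of the density. As $V$ is even, it follows that
\begin{equation}\label{eq:BL}
 \E\xi_j^2\le P_{jj},\qquad\E e^{\ip\xi z}\le e^{\norm z_2^2/2},\qquad\operatorname{Var}\norm\xi_2^2\le4d.
\end{equation}
For the second estimate, integrate twice the bound on the second derivative of $t\mapsto\log\E e^{t\ip\xi z}$.

Fix $j$ with $P_{jj}>0$, and put $u=\xi_j/\eta$. Then
\[
 \psi''(\xi_j)=\frac{36u^2+12u^6}{\eta^2(1-u^4)^2}\le\frac{48u^2}{\eta^2(1-u^4)^2}.
\]
By Pr\'ekopa's theorem, the density of $u$ is $(1-u^4)^3$ times an even log-concave function, and the latter is non-increasing on $[0,1]$. Chebyshev's integral inequality for the weight $u^2(1-u^4)^3$ gives
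\[
 \E\frac{u^2}{(1-u^4)^2}\le\frac{\int_0^1t^2(1-t^4)\,dt}{\int_0^1t^2(1-t^4)^3\,dt}\,\E u^2=\frac{55}{32}\,\E u^2.
\]
Thus $\E\psi''(\xi_j)\le96\delta/\eta^4\le1$. The function $e^{-V}$ is $C^2$ with compact support. For $v\in E$, integration by parts gives
\[
 \E\big[\ip\xi v\,\partial_vV(\xi)\big]=\norm v_2^2,\qquad\E(\partial_vV(\xi))^2=\E\partial_v^2V(\xi)\le2\norm v_2^2.
\]
By Cauchy--Schwarz, $\E\ip\xi v^2\ge\norm v_2^2/2$. In particular, $\E\xi_j^2\ge P_{jj}/2$ and $d/2\le\E\norm\xi_2^2\le d$.

By \eqref{eq:BL}, the event $d/4\le\norm\xi_2^2\le2d$ fails with probability at most $64/d$. Let $\phi$ be $\xi/\norm\xi_2$ conditioned on this event. Part (a) is immediate. Part (b) follows from $\E\exp(\ip\xi z^2/4)\le\sqrt2$, a consequence of \eqref{eq:BL}. If $P_{jj}\ge\delta/2$, then
\[
 \E\phi(j)^2\ge\frac1{2d}\Big(\frac\delta4-\frac{64\eta^2}d\Big)\ge\frac\delta{16d}.\qedhere
\]
\end{proof}

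A \emph{dyadic interval} of length $2^j$ is a set $\{p2^j,\dots,(p+1)2^j-1\}$.

\begin{lemma}\label{lem:balance}
Let $(\Omega,\mu)$ be a finite probability space, and let $q=2^M$ be sufficiently large. Let $f_1,f_2,\dots$ be functions from $\Omega$ to $[0,1]$, and let $\mathcal G$ be a family of at most $\exp(q^{1/8})$ such functions. There is a sequence $\omega_0,\dots,\omega_{q-1}$ in $\Omega$ such that, with
\[
 \Delta_C(f)=\Big|\frac1{|C|}\sum_{c\in C}f(\omega_c)-\int f\,d\mu\Big|,
\]
the following hold for $0\le j\le M$.
\begin{enumerate}
\item[(a)] $\Delta_C(f_p)\le5p2^{-j/4}$ for every $p$ and every dyadic interval $C$ of length $2^j$.
\item[(b)] For each $f\in\mathcal G$, the mean of $\Delta_C(f)$ over these intervals is at most $6\cdot2^{-j/8}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $j_0=\lfloor M/2\rfloor$. We first construct a random sequence of length $2^{j_0}$. Draw $2^{j_0}$ independent points with law $\mu$. Then halve the list repeatedly: group a list of length $2m$ into pairs, and send one member of each pair to each half, independently at random.

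Each operation produces lists of some length $m$. It changes the mean of any $f\colon\Omega\to[0,1]$ by a centered variable of variance at most $1/(4m)$; in the first operation the change is measured from $\int f\,d\mu$. By Chebyshev's inequality, with probability at least $1-\sum_p1/(4p^2)>1/2$, the change for $f_p$ is at most $p/\sqrt m$ in modulus for all $p$. We condition each operation on this event. The expected modulus of the change for any fixed $f$ is then at most $1/\sqrt m$. Summing over the operations, for $|C|=2^j\le2^{j_0}$,
\[
 \Delta_C(f_p)\le4p2^{-j/2},\qquad\E\Delta_C(f)\le4\cdot2^{-j/2}.
\]

Concatenate $2^{M-j_0}\ge\sqrt q$ independent copies of this sequence. For $f\in\mathcal G$ and $j\le j_0$, Hoeffding's inequality shows that the mean in (b) exceeds $4\cdot2^{-j/2}+q^{-1/8}$ with probability at most $\exp(-2q^{1/4})$. So some realization satisfies all these bounds. For $j>j_0$, average the bounds for $j_0$ and use $2^{-j_0/2}\le2^{1/4}2^{-j/4}$.
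\end{proof}

The last construction is that of Walsh wavelet packets.

\begin{lemma}\label{lem:walsh}
Let $\vartheta_k=2^{-e_k}$, with integers $0\le e_k\le M'$, be a finite family with sum $1$. Then $\R^{\{0,\dots,2^{M'}-1\}}$ has an orthonormal basis $(v_{k,C})$, where $C$ runs over the dyadic intervals of length $1/\vartheta_k$, such that $|v_{k,C}|=\sqrt{\vartheta_k}\,\mathbf 1_C$.
\end{lemma}
\begin{proof}
By Kraft's inequality there are words $u_k\in\{0,1\}^{e_k}$, none of which is a prefix of another. If $x_1,x_2,\dots$ are the binary digits of $x$, starting from the least significant one, put
\[
 v_{k,C}(x)=\sqrt{\vartheta_k}\,(-1)^{\sum_{p\le e_k}u_k(p)x_p}\,\mathbf 1_C(x).
\]
Suppose that $k\ne k'$, $e_k\le e_{k'}$ and $C\subset C'$. On $C$, the product $v_{k,C}v_{k',C'}$ is a multiple of a nontrivial character of the first $e_k$ digits, so it has sum zero. Hence the system is orthonormal. It has $\sum_k2^{M'}\vartheta_k=2^{M'}$ members.
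\end{proof}

\section{A fixed proportion of the dimension}\label{sec:step}
A subspace $R\subset\R^n$ \emph{splits along} $\cP_k$ if it is the sum of the spaces $R_B=R\cap\R^B$, $B\in\cP_k$. It then splits along all coarser partitions $\cP_{k'}$. We keep the data \eqref{eq:data} and put $c_0=2^{-11}$.

\begin{proposition}\label{prop:step}
There is a numerical constant $\kappa\ge3$ with the following property. Let $h\ge2$ and $\kappa h\le k_-\le k_+\le L$ be integers, let $r=2^{-h}$, and suppose that
\[
 \Theta=\int\sum_{k=k_-}^{k_+}a_kb_k\,d\mu>0.
\]
Let $R$ split along $\cP_{k_-}$, with $\delta(R)\le\delta\le1$ and $2r2^{k_-}\le\dim R_B\le16r2^{k_-}$ for $B\in\cP_{k_-}$. Then there is $R'\subset R$ which splits along $\cP_{k_+}$ and satisfies
\begin{gather*}
 \dim R'_B=\dim R_B-r2^{k_+}\quad(B\in\cP_{k_+}),\\
 \delta(R')\le(1-c_0)\delta,\qquad D(R\ominus R')\lesssim\delta^{1/4}h^4/\Theta.
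\end{gather*}
\end{proposition}

In this section $k$ ranges over $[k_-,k_+]$. We fix $\kappa$ so large that the finitely many inequalities used below ``for large $k$'' hold for $k\ge\kappa$. Taking the trace shows that $\delta\ge\dim R/n\ge r$. Since $h\le k/3$,
\begin{equation}\label{eq:room}
 r2^k\sqrt\delta\ge2^{k/2}.
\end{equation}
Put $N_0=N/\Theta$. This is a symmetric norm on $\R^n$.

\subsection*{Regularization of the profiles}
We modify $(\Omega,\mu)$ and $a$, keeping the same letters. Set $a_k=0$ outside $[k_-,k_+]$, and discard the points at which $S=\sum_ka_kb_k$ vanishes. Replace $\mu$ by $S\mu/\Theta$ and $a$ by $a/S$. Now the numbers $\theta_k=a_kb_k$ have sum $1$ at each point, and $\int K(a,z)\,d\mu\le N_0(z)$. Define, once and for all,
\[
 m_l=\int\Big(\sum_{k\ge l}a_k^2\Big)^{1/2}d\mu\qquad(0\le l\le L).
\]
By Lemma~\ref{lem:K}(b),
\begin{equation}\label{eq:ml}
 m_l\norm z_{(l)}\le N_0(z).
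\end{equation}

Give the pair $(\omega,k)$ the mass $\mu(\omega)\theta_k(\omega)$. Reject it if $\theta_k<1/(16k^2)$, or if $a_k/\sqrt{\theta_k}>16(l+1)^2m_l$ for some $0\le l\le k$. By Cauchy--Schwarz, $\int\sum_{k\ge l}\sqrt{\theta_k}\,a_k\,d\mu\le m_l$. Markov's inequality thus bounds the rejected mass by $2\sum_{p\ge1}1/(16p^2)<1/4$. The points at which the remaining $\theta_k$ have sum at least $1/2$ therefore have measure at least $1/2$. We condition $\mu$ on this set.

At each of its points, replace every remaining $\theta_k$ by the largest power of $2$ not exceeding $\min(1,4\theta_k)$. The new numbers are at least $\theta_k$ and have sum at least $1$. When they are added in non-increasing order, each partial sum is a multiple of its last term, so some partial sum equals $1$. Denote the terms of that partial sum by $\vartheta_k$, and put $\vartheta_k=a_k=0$ for all other $k$. We have obtained
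\begin{equation}\label{eq:reg1}
 \sum_k\vartheta_k=1,\qquad\int K(a,z)\,d\mu\le2N_0(z),
\end{equation}
and, whenever $\vartheta_k>0$,
\begin{equation}\label{eq:reg2}
 \frac1{16k^2}\le\vartheta_k\le4a_kb_k,\qquad a_k\le\sigma_k:=\frac{a_k}{\sqrt{\vartheta_k}}\le16(l+1)^2m_l\quad(0\le l\le k).
\end{equation}

\subsection*{Test vectors}
Call $z\in\R^n$ a \emph{test vector} if, for each $l\ge0$ with $2^l\le n$, the sequence $z^*$ has a constant value $\zeta_l\in\{1,2^{-1},\dots,2^{-L}\}$ on the interval $(n2^{-l-1},n2^{-l}]$. The non-decreasing sequence $(\zeta_l)$ is the \emph{shape} of $z$. There are at most $4^{L+1}$ shapes. Let $A_l$ be the set of coordinates of $z$ whose ranks lie in the $l$th interval, with ties broken in a fixed way.

If $\norm z_\infty=1$, rounding up gives a test vector $\tilde z\ge|z|$ with $\tilde z_j^*\le2z^*_{\lceil j/2\rceil}+2^{-L}$. Then $N_0(\tilde z)\le5N_0(z)$, and $z$ is a convex combination of sign changes of $\tilde z$. Consequently, to bound a seminorm by a multiple of $N_0$, it suffices to do so on test vectors.

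Fix a test vector $z$, and put $z^{\le l}=\sum_{p\le l}z_{A_p}$. For an integer $g$, consider the levels $l$ with $2^g\le\norm{z^{\le l}}_2<2^{g+1}$. Let $\Gamma$ be the set of $g$ for which there are such levels. For $g\in\Gamma$, let $l_g$ be the first of them and let $z^g$ be the sum of the corresponding $z_{A_l}$. Thus
\[
 z=\sum_{g\in\Gamma}z^g,\qquad\Big\|\sum_{g'\le g}z^{g'}\Big\|_2<2^{g+1},\qquad\norm{z^{\le l_g}}_2\ge2^g,
\]
and $l_g$ is strictly increasing in $g$. Put
\[
 \Gamma_k=\{g\in\Gamma:l_g\le k+2\log_2k\}.
\]
Let $g\in\Gamma_k$ and $k'=\min(k,l_g)$. Then $2^{(l_g-k')/2}\le k'+1$. Lemma~\ref{lem:K}(c), \eqref{eq:ml} and \eqref{eq:reg2} with $l=k'$ give, whenever $\vartheta_k(\omega)>0$,
\begin{equation}\label{eq:sigma}
 \sigma_k(\omega)\sqrt n\,2^g\lesssim(\min(k,l_g)+1)^3N_0(z)\qquad(g\in\Gamma_k).
\end{equation}

Put $\tau(\omega)=K(a(\omega),z)/n>0$. If $a_k(\omega)>0$, call $g\in\Gamma_k$ \emph{small} for $(\omega,k)$ when $2^{-k/2}a_k\zeta_{l_g}\le\tau$, and \emph{large} otherwise. When there are small indices, let $g^*=g^*(\omega,k)$ be the largest one. Define
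\[
 H_{k,g}(\omega)=\begin{cases}2^{g^*-g}a_k^2\norm{z^g}_2^2/\tau,&g\text{ small},\\ 2^{k/2}a_k\norm{z^g}_1,&g\text{ large},\end{cases}
\]
and $H_{k,g}(\omega)=0$ if $a_k(\omega)=0$. These functions depend only on the shape of $z$. We compare them with
\[
 S_k(\omega)=2^k\sum_{j=1}^n\min\big(2^{-k/2}a_k|z_j|,\ 2^{-k}a_k^2z_j^2/\tau\big).
\]
On the support of $z^{\le l_{g^*}}$ the minimum is the second term, so these coordinates contribute at least $4^{g^*}a_k^2/\tau$. The sum of $H_{k,g}$ over the small $g$ is at most $8\cdot4^{g^*}a_k^2/\tau$. For large $g$, the minimum is the first term on the support of $z^g$. Hence $\sum_gH_{k,g}\le8S_k$. Lemma~\ref{lem:K}(a),(b) gives $\sum_kS_k\le4K(a,z)$ and $S_k\le4a_k\norm z_{(k)}$. By \eqref{eq:ml}--\eqref{eq:reg2} and Lemma~\ref{lem:K}(b),
\begin{equation}\label{eq:H}
 \sum_k\sum_{g\in\Gamma_k}\int H_{k,g}\,d\mu\lesssim N_0(z),\qquad H_{k,g}\lesssim k^2N_0(z),\qquad K(a,z)\lesssim L^3N_0(z).
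\end{equation}

\subsection*{The Walsh system}
Put $M=\lceil(L-h)/2\rceil$ and $M'=\lfloor(L-h)/2\rfloor$, and consider the grid
\[
 W=\{0,\dots,2^M-1\}\times\{0,\dots,2^{M'}-1\},\qquad|W|=r2^L.
\]
For $k_-\le p\le L$, divide $W$ into dyadic rectangles with sides $2^{\lceil(p-h)/2\rceil}$ and $2^{\lfloor(p-h)/2\rfloor}$. These rectangles form a binary tree. We can therefore assign to each $B\in\cP_p$ one of them, $\tilde B$, bijectively and preserving inclusions. Note that $|\tilde B|=r2^p$.

Apply Lemma~\ref{lem:balance} with $q=2^M\ge2^{L/3}$. Take $f_{2k}=\vartheta_k$ and $f_{2k+1}=a_k/(16(k+1)^2m_k)$, with $0/0=0$, and let the other $f_p$ vanish. Let $\mathcal G$ consist of the functions $H_{k,g}$ and $K(a(\cdot),z)$ for all shapes, divided by their upper bounds in \eqref{eq:H}. There are at most $4^{L+1}((L+1)^2+1)\le\exp(q^{1/8})$ of them.

Assign to $i=(c,c')\in W$ the point $\omega(i)=\omega_c$, and let $[f]_B$ be the mean of $f(\omega(i))$ over $i\in\tilde B$. For $B\in\cP_k$, this is a mean over a dyadic interval of length at least $2^{k/3}$. Put $\bar\vartheta_k=\int\vartheta_k\,d\mu$. For large $k$, part (a) of the lemma gives
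\begin{equation}\label{eq:all}
 \big|[\vartheta_k]_B-\bar\vartheta_k\big|\le\frac1{16k^2},\qquad[a_k]_B\le\int a_k\,d\mu+\frac{m_k}{k^2}\qquad(B\in\cP_k).
\end{equation}
For a given shape, call $B\in\cP_k$ \emph{good} if
\[
 [H_{k,g}]_B\le\bar H_{k,g}:=\int H_{k,g}\,d\mu+k^{-3}N_0(z)\qquad\text{for all }g\in\Gamma_k,
\]
and \emph{bad} otherwise. Since $|\Gamma_k|\lesssim k$, part (b) and Markov's inequality show that the proportion of bad blocks in $\cP_k$ is at most $Ck^62^{-k/24}\le k^{-10}$. Moreover, by \eqref{eq:H}, \eqref{eq:reg1} and part (b) with $j=M$,
\begin{equation}\label{eq:sums}
 \sum_k\sum_{g\in\Gamma_k}\bar H_{k,g}\lesssim N_0(z),\qquad\sum_{i\in W}\tau(\omega(i))\lesssim rN_0(z).
\end{equation}

On each line $\{c\}\times\{0,\dots,2^{M'}-1\}$, apply Lemma~\ref{lem:walsh} to the nonzero numbers $\vartheta_k(\omega_c)$. We obtain an orthonormal basis $(v_\alpha)_{\alpha\in\cT}$ of $\R^W$. Each $\alpha$ carries a scale $k_\alpha$ and the point $\omega_\alpha$ of its line. Write $\sigma_\alpha=\sigma_{k_\alpha}(\omega_\alpha)$. For large $k$ we have $1/\vartheta_k\le16k^2\le2^{\lfloor(k-h)/2\rfloor}$. Hence $v_\alpha$ is supported in $\tilde B_\alpha$ for a unique block $B_\alpha\in\cP_{k_\alpha}$. Let $\cT(k,B)$ be the set of $\alpha$ with $k_\alpha=k$ and $B_\alpha=B$. If $f$ vanishes wherever $\vartheta_k$ does, counting the points in the supports gives
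\begin{equation}\label{eq:count}
 \sum_{\alpha\in\cT(k,B)}\frac{f(\omega_\alpha)}{\vartheta_k(\omega_\alpha)}=r2^k[f]_B.
\end{equation}
For $B\in\cP_k$, at most $r2^k$ indices satisfy $k_\alpha\le k$ and $B_\alpha\subset B$, since the corresponding $v_\alpha$ are orthonormal and supported in $\tilde B$. Equality holds when $k=k_+$.

\subsection*{The random system}
We choose orthonormal vectors $\phi_\alpha\in R_{B_\alpha}$ successively. The sets $\cT(k,B)$ are treated one after another, in increasing order of $k$. At each moment let $P$ be the orthogonal projection onto the part of $R$ orthogonal to all vectors already chosen. The choice of $\phi_\alpha$ lowers $P_{jj}$ by $\phi_\alpha(j)^2$.

While $\cT(k,B)$ is being treated, the range of $P$ splits along $\cP_k$. Its part $E$ in $\R^B$ satisfies $\delta(E)\le\delta$ and, by the preceding count,
\[
 r2^k\le\dim E\le16r2^k.
\]
In view of \eqref{eq:room}, we may draw the next vector from $E$ by Lemma~\ref{lem:sample}. In particular,
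\begin{equation}\label{eq:flat}
 \norm{\phi_\alpha}_\infty\le8\delta^{1/4}(r2^{k_\alpha})^{-1/2}.
\end{equation}

Suppose that $\bar\vartheta_k\ge1/(8k^2)$. We claim that, given the past, the following holds with probability at least $1/2$ once $\cT(k,B)$ has been treated:
\begin{equation}\label{eq:event}
 \text{for every }j\in B,\quad P_{jj}<\frac\delta2\quad\text{or}\quad\sum_{\alpha\in\cT(k,B)}\phi_\alpha(j)^2\ge2^{-10}\delta\bar\vartheta_k.
\end{equation}
By \eqref{eq:count} and \eqref{eq:all}, the cardinality $p$ of $\cT(k,B)$ is at least $r2^k\bar\vartheta_k/2$. Put $\nu=2^{-8}\delta/(r2^k)$ and $\nu'=64\sqrt\delta/(r2^k)$. Fix $j$. Let $Y_\alpha=\phi_\alpha(j)^2$ if $P_{jj}\ge\delta/2$ just before $\phi_\alpha$ is drawn, and $Y_\alpha=\nu$ otherwise. Then $0\le Y_\alpha\le\nu'$, and the conditional mean of $Y_\alpha$ is at least $\nu$ by Lemma~\ref{lem:sample}(c). The conditional mean of $e^{-Y_\alpha/\nu'}$ is thus at most $\exp(-(1-e^{-1})\nu/\nu')$. Consequently
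\[
 \mathbb P\Big(\sum_\alpha Y_\alpha\le\frac{p\nu}2\Big)\le\exp\Big(-\frac{p\nu}{8\nu'}\Big)=\exp\big(-2^{-17}p\sqrt\delta\big).
\]
By \eqref{eq:room}, $p\sqrt\delta\ge2^{k/2}/(16k^2)$, so this probability is at most $2^{-k-1}$ for large $k$. Since $p\nu/2\ge2^{-10}\delta\bar\vartheta_k$ and $|B|\le2^k$, the claim follows.

For such $k$, we condition the law of $(\phi_\alpha)_{\alpha\in\cT(k,B)}$ on \eqref{eq:event} before passing to the next set. This completes the definition of the random system.

Let $R'$ be the final range of $P$. It splits along $\cP_{k_+}$ and has the required dimensions. The numbers $\bar\vartheta_k$ with $\bar\vartheta_k\ge1/(8k^2)$ have sum at least $1/2$. Therefore \eqref{eq:event} gives $\delta(R')\le(1-c_0)\delta$.

For $i\in W$ define
\[
 t_i=\sum_\alpha\sigma_\alpha v_\alpha(i)\phi_\alpha,\qquad s_i=\sum_\alpha\sigma_\alpha^{-1}v_\alpha(i)\phi_\alpha.
\]
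These are biorthogonal bases of $R\ominus R'$. The sum defining $s_i$ has one nonzero term for each $k$ with $\vartheta_k(\omega(i))>0$. Its coefficient has modulus $\vartheta_k/a_k\le4b_k$, and the blocks involved are nested. By \eqref{eq:flat}, after a permutation of the coordinates, $|s_i|$ is at most $32\delta^{1/4}r^{-1/2}\sum_kb_k(\omega(i))\chi_k$. Hence
\[
 \norm{s_i}_*\le32\delta^{1/4}r^{-1/2}.
\]
Put $Tz=(\ip{t_i}z)_{i\in W}=\sum_\alpha\sigma_\alpha\ip{\phi_\alpha}zv_\alpha$. After rescaling the two bases, Proposition~\ref{prop:step} will follow if, for some realization and all test vectors,
\begin{equation}\label{eq:goal}
 \norm{Tz}_1\lesssim\sqrt r\,h^4N_0(z).
\end{equation}

\subsection*{A deviation estimate}
Fix a test vector $z$ and $g\in\Gamma$. Write $l=l_g$ and $\cE_l=2^{L-l/2}$. Let $\cT_g$ be the set of $\alpha$ such that $B_\alpha$ is good, $g\in\Gamma_{k_\alpha}$, and $g$ is small for $(\omega_\alpha,k_\alpha)$. For large $k$ we have $k+2\log_2k\le2k$, so $k_\alpha\ge l/2$ on $\cT_g$. For $\alpha\in\cT_g$, with $k=k_\alpha$ and $B=B_\alpha$, put
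\[
 \xi_\alpha^g=\frac{\sqrt{r2^k}\,\ip{\phi_\alpha}{z^g}}{\norm{z_B^g}_2},\qquad
 \beta_\alpha^g=\frac{2^{g^*(\omega_\alpha,k)-g}\sigma_\alpha^2\norm{z_B^g}_2^2}{r2^k\tau(\omega_\alpha)},
\]
where $0/0=0$. By \eqref{eq:count}, the sum of $\beta_\alpha^g$ over $\cT_g\cap\cT(k,B)$ is at most $\bar H_{k,g}\norm{z_B^g}_2^2/\norm{z^g}_2^2$. Thus \eqref{eq:sums} gives
\begin{equation}\label{eq:beta}
 \sum_{g\in\Gamma}\sum_{\alpha\in\cT_g}\beta_\alpha^g\lesssim N_0(z).
\end{equation}

We divide $\cT_g$ into three sets $\cT_g^0,\cT_g^1,\cT_g^2$. If $l\le20h$, put $\cT_g^0=\cT_g$ and let the other two be empty. If $l>20h$, call $B\in\cP_k$ \emph{heavy} when
\[
 \norm{z_B^g}_2^2>2^{l/4}\,2^{k-L}\norm{z^g}_2^2,
\]
and let $\cT_g^0$ consist of the $\alpha\in\cT_g$ with $B_\alpha$ heavy. Among the remaining indices, let $\cT_g^1$ consist of the $\lceil\cE_l\rceil$ with largest $\beta_\alpha^g$, or of all of them if there are fewer. Ties are broken in a fixed order. The rest form $\cT_g^2$. These sets and the weights $\beta_\alpha^g$ are not random, and they depend only on the shape and on $z^g$.

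We claim that some realization satisfies, for all $z$ and $g$,
\begin{equation}\label{eq:dev}
 \sum_{\alpha\in\cT_g^1}(\xi_\alpha^g)^2\lesssim\cE_{l_g},\qquad\sum_{\alpha\in\cT_g^2}\beta_\alpha^g(\xi_\alpha^g)^2\lesssim\sum_{\alpha\in\cT_g}\beta_\alpha^g.
\end{equation}
Fix weights $w_\alpha\in[0,1]$, $\alpha\in\cT_g$. Before conditioning on \eqref{eq:event}, Lemma~\ref{lem:sample}(b) and Jensen's inequality bound the mean of $\exp(w_\alpha(\xi_\alpha^g)^2/16)$, given the past, by $2^{w_\alpha}$. The conditioning costs a factor at most $2$ for each set $\cT(k,B)$ that meets $\cT_g$. There are at most $\sum_{k\ge l/2}2^{L-k}\le2\cE_l$ such sets. Hence
\[
 \E\exp\Big(\frac1{16}\sum_\alpha w_\alpha(\xi_\alpha^g)^2\Big)\le2^{\sum_\alpha w_\alpha+2\cE_l}.
\]
For every $C_1>0$ it follows that, outside an event of probability $e^{-C_1\cE_l}$,
\begin{equation}\label{eq:weights}
 \sum_\alpha w_\alpha(\xi_\alpha^g)^2\le16\Big(\sum_\alpha w_\alpha+(C_1+2)\cE_l\Big).
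\end{equation}
Use this with two choices of weights. The first is the indicator of $\cT_g^1$. The second is $w_\alpha=\beta_\alpha^g/\beta$ on $\cT_g^2$ and $0$ elsewhere, where $\beta=\max_{\cT_g^2}\beta_\alpha^g$; it is needed only if $\beta>0$. By the choice of $\cT_g^1$, $\beta\cE_l\le\sum_{\cT_g}\beta_\alpha^g$. Thus \eqref{eq:weights} yields \eqref{eq:dev}.

It remains to count. Given the shape and $l=l_g$, the vector $z^g$ is determined by the sets $A_p$, $p\ge l$, and the signs on them. Since $|A_p|\le n2^{-p}$, the number of pairs formed by a shape and such a vector is at most
\[
 4^{L+1}\prod_{p\ge l}(2e2^p)^{n2^{-p}}\le\exp\big(CL+C(l+1)2^{L-l}\big)\le\exp(C_2\cE_l).
\]
Here we used $\cE_l\ge2^{L/2}$. With $C_1=C_2+1$, the total probability of failure is at most $2(L+1)\exp(-2^{L/2})<1$. We fix a realization satisfying \eqref{eq:dev}.

\subsection*{The upper bound for the norm of $T$}
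For a test vector $z$, write
\[
 Tz=\sum_{\alpha\in\cT}\sum_{g\in\Gamma}\sigma_\alpha\ip{\phi_\alpha}{z^g}v_\alpha.
\]
We divide the pairs $(\alpha,g)$ into five classes and bound the $\ell_1$ norm of each partial sum. First note that $\sigma_\alpha\norm{v_\alpha}_1=a_k(\omega_\alpha)/\vartheta_k(\omega_\alpha)$, where $k=k_\alpha$. By \eqref{eq:flat} and \eqref{eq:count}, for $f\ge0$ and $w\in\R^n$,
\begin{equation}\label{eq:l1}
 \sum_{\alpha\in\cT(k,B)}f(\omega_\alpha)\sigma_\alpha|\ip{\phi_\alpha}w|\norm{v_\alpha}_1\le8\sqrt r\,2^{k/2}[fa_k]_B\norm{w_B}_1.
\end{equation}

\smallskip\noindent\emph{The pairs with $g\notin\Gamma_{k_\alpha}$.} The vector $w^k=\sum_{g\notin\Gamma_k}z^g$ is the restriction of $z$ to at most $n2^{-k}k^{-2}$ coordinates. As $\sum_kk^{-2}\le1$, Lemma~\ref{lem:K}(a),(b) gives
\[
 \sum_k2^{k/2}a_k\norm{w^k}_1\le K(a,z),\qquad2^{k/2}\norm{w^k}_1\le\norm z_{(k)}.
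\]
By \eqref{eq:l1}, \eqref{eq:all}, \eqref{eq:reg1} and \eqref{eq:ml}, the contribution is at most
\[
 8\sqrt r\sum_k2^{k/2}\Big(\int a_k\,d\mu+\frac{m_k}{k^2}\Big)\norm{w^k}_1\lesssim\sqrt rN_0(z).
\]

\smallskip\noindent\emph{The pairs with $g\in\Gamma_{k_\alpha}$ and $B_\alpha$ bad.} Fix $k$ and put $w=z-w^k$. Then $\norm w_2<2^{g+1}$ for $g=\max\Gamma_k$. The rectangles of the bad blocks in $\cP_k$ cover at most $k^{-10}r2^L$ points of $W$. By Cauchy--Schwarz, Bessel's inequality and \eqref{eq:sigma}, the contribution of scale $k$ is at most
\[
 k^{-5}\sqrt{r2^L}\,\max_{k_\alpha=k}\sigma_\alpha\,\norm w_2\lesssim k^{-2}\sqrt rN_0(z).
\]
The sum over $k$ is $\lesssim\sqrt rN_0(z)$.

\smallskip\noindent\emph{The pairs with $B_\alpha$ good and $g\in\Gamma_{k_\alpha}$ large.} Apply \eqref{eq:l1} with $w=z^g$ and with $f$ the indicator that $g$ is large for $(\omega,k)$. By \eqref{eq:sums}, the contribution is at most
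\[
 8\sqrt r\sum_k\sum_{g\in\Gamma_k}\sum_{B\in\cP_k}\bar H_{k,g}\frac{\norm{z_B^g}_1}{\norm{z^g}_1}\lesssim\sqrt rN_0(z).
\]

\smallskip\noindent\emph{The pairs with $\alpha\in\cT_g^0\cup\cT_g^1$.} Put $l=l_g$. Suppose that $\mathcal U\subset\cT_g$ and that the supports of the $v_\alpha$, $\alpha\in\mathcal U$, cover at most $\varepsilon r2^L$ points. Cauchy--Schwarz and \eqref{eq:sigma} give
\begin{equation}\label{eq:l2}
 \Big\|\sum_{\alpha\in\mathcal U}\sigma_\alpha\ip{\phi_\alpha}{z^g}v_\alpha\Big\|_1\lesssim\sqrt{\varepsilon r}\,(l+1)^3N_0(z)\bigg(\sum_{\alpha\in\mathcal U}\frac{\ip{\phi_\alpha}{z^g}^2}{\norm{z^g}_2^2}\bigg)^{1/2}.
\end{equation}
The last factor is at most $1$. For $l\le20h$ we take $\mathcal U=\cT_g$ and $\varepsilon=1$. Let $l>20h$. The maximal heavy blocks are disjoint, so their rectangles cover at most $2^{-l/4}r2^L$ points. For $\mathcal U=\cT_g^0$ we may thus take $\varepsilon=2^{-l/4}$. For $\mathcal U=\cT_g^1$ we take $\varepsilon=1$. Its blocks are not heavy, so \eqref{eq:dev} gives
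\[
 \sum_{\alpha\in\cT_g^1}\frac{\ip{\phi_\alpha}{z^g}^2}{\norm{z^g}_2^2}\le\frac{2^{l/4}}{r2^L}\sum_{\alpha\in\cT_g^1}(\xi_\alpha^g)^2\lesssim2^{h-l/4}\le2^{-l/5}.
\]
The levels $l_g$ are distinct. Summing \eqref{eq:l2} over $g$, we bound the contribution by a numerical multiple of
\[
 \sqrt rN_0(z)\Big(\sum_{l\le20h}(l+1)^3+\sum_{l>20h}(l+1)^32^{-l/10}\Big)\lesssim\sqrt r\,h^4N_0(z).
\]

\smallskip\noindent\emph{The pairs with $\alpha\in\cT_g^2$.} Denote their sum by $u\in\R^W$. Each $v_\alpha$ is supported on a line, on which $\tau(\omega(i))$ is constant. Use orthogonality on each line and the inequality $(\sum_{g\le g^*}x_g)^2\le2\sum_{g\le g^*}2^{g^*-g}x_g^2$. Together with \eqref{eq:dev} and \eqref{eq:beta}, they give
\[
 \sum_{i\in W}\frac{u(i)^2}{\tau(\omega(i))}=\sum_\alpha\frac{\sigma_\alpha^2}{\tau(\omega_\alpha)}\Big(\sum_{g:\,\alpha\in\cT_g^2}\ip{\phi_\alpha}{z^g}\Big)^2\le2\sum_g\sum_{\alpha\in\cT_g^2}\beta_\alpha^g(\xi_\alpha^g)^2\lesssim N_0(z).
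\]
By Cauchy--Schwarz and \eqref{eq:sums}, $\norm u_1\lesssim\sqrt rN_0(z)$.

\smallskip
The five classes exhaust all pairs. This proves \eqref{eq:goal} and Proposition~\ref{prop:step}.

\section{Passage to the whole space}\label{sec:end}
We return to the original data \eqref{eq:data} and prove Proposition~\ref{prop:basis}. The numbers $\Theta_k=\int a_kb_k\,d\mu$, $0\le k\le L$, have sum $1$. For $j\ge0$, let $k_j$ be the least $k\ge0$ such that $\sum_{p\le k}\Theta_p\ge j/(j+1)$. Then
\begin{equation}\label{eq:quantile}
 \sum_{k=k_j}^{k_{j+1}}\Theta_k\ge\frac1{(j+1)(j+2)}.
\end{equation}
Let $J\ge0$ be the least integer with $k_{J+1}\le3\kappa(J+1)$. It exists because $k_j\le L$. For $1\le j\le J$ we have $k_j>3\kappa j$.

\subsection*{The iteration}
Put $\rho_1=n2^{-L}$. Define $r_j=2^{-h_j}$ and $\rho_{j+1}$ recursively by
\[
 4r_j\le\rho_j<8r_j,\qquad\rho_{j+1}=\rho_j-r_j.
\]
Then $2^{-j}<\rho_j\le1$, so $2\le h_j\le j+2\le3j$. Start with $R^1=\R^n$. Suppose that $1\le j<J$, that $R^j$ splits along $\cP_{k_j}$, and that
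\[
 \delta(R^j)\le(1-c_0)^{j-1},\qquad\big|\dim R_B^j-\rho_j2^k\big|\le1\quad(B\in\cP_k,\ k\ge k_j).
\]
These conditions hold for $j=1$. Since $k_j\ge\kappa h_j$, we have $r_j2^{k_j}\ge1$. Hence $\dim R_B^j$ lies between $3r_j2^{k_j}$ and $9r_j2^{k_j}$ for $B\in\cP_{k_j}$. Proposition~\ref{prop:step}, with $h=h_j$, $k_-=k_j$ and $k_+=k_{j+1}$, gives $R^{j+1}\subset R^j$ satisfying the same conditions for $j+1$. By \eqref{eq:quantile},
\begin{equation}\label{eq:steps}
 D(R^j\ominus R^{j+1})\lesssim(1-c_0)^{j/4}j^6.
\end{equation}

\subsection*{The remaining subspace}
Put $R=R^J$ if $J\ge1$, and $R=\R^n$ if $J=0$. Then $R$ splits along $\cP_{k_J}$, and $\delta(R)\le\delta:=(1-c_0)^{J-1}$. By \eqref{eq:quantile} and the choice of $J$, some $k\in[k_J,k_{J+1}]$ satisfies
\[
 k\lesssim J+1,\qquad\Theta_k\gtrsim(J+1)^{-3}.
\]
In particular $2^k\le n$. By \eqref{eq:data}, $b_k\norm{\chi_k}_*\le1$, so Lemma~\ref{lem:K}(b) gives
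\begin{equation}\label{eq:single}
 N(z)\ge\norm z_{(k)}\int a_k\,d\mu\ge\Theta_k\norm{\chi_k}_*\norm z_{(k)}.
\end{equation}

Let $B\in\cP_k$ and $d_B=\dim R_B>0$. If $\phi$ is uniformly distributed on the unit sphere of $R_B$, then $|\phi(j)|>u\sqrt{\delta/d_B}$ has probability at most $2e^{-u^2/2}$. A random orthonormal basis of $R_B$ has at most $4^k$ coordinates in $B$ altogether. Hence $R_B$ has an orthonormal basis whose vectors satisfy $\norm\phi_\infty\le A/\sqrt{d_B}$, where $A=2\sqrt{\delta(k+1)}$. Therefore
\[
 \norm\phi_*\le\gamma_B:=Ad_B^{-1/2}2^{k/2}\norm{\chi_k}_*.
\]
The vectors $t=\gamma_B\phi$ and $s=\phi/\gamma_B$, taken over all these bases, are biorthogonal bases of $R$ with $\norm s_*\le1$. By Cauchy--Schwarz, Lemma~\ref{lem:K}(d) and \eqref{eq:single},
\[
 \sum_t|\ip tz|\le A\norm{\chi_k}_*2^{k/2}\sum_{B\in\cP_k}\norm{z_B}_2\le\frac{\sqrt2A}{\Theta_k}N(z).
\]
Thus $D(R)\lesssim(1-c_0)^{J/2}(J+1)^{7/2}\lesssim1$.

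The space $\R^n$ is the orthogonal sum of $R$ and the spaces $R^j\ominus R^{j+1}$, $1\le j<J$. By \eqref{eq:steps},
\[
 D(\R^n)\lesssim1+\sum_{j\ge1}(1-c_0)^{j/4}j^6\lesssim1.
\]
Proposition~\ref{prop:basis} is proved, and with it Theorems~\ref{thm:main} and~\ref{thm:two} and Corollary~\ref{cor:formula}.

\end{document}
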